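\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\B}{\mathbb{B}^2}
\newcommand{\dB}{\partial\mathbb{B}^2}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Symmetry for the Liouville equation on the disk]{The exact range of symmetry for the Liouville equation with a nonlinear Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
\begin{cases}
-\Delta u=Ke^{2u}&\text{in }\B,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\lambda=ke^u&\text{on }\dB,
\end{cases}
\]
for arbitrary real constants $K,k,\lambda$. A radial solution of total curvature $2\pi\alpha$ exists exactly when $\alpha<2$. For every such $\alpha\ne0$ and every $\lambda\neq1$, we prove that a non-radial solution of the same total curvature exists if and only if $\lambda$ lies strictly between $n$ and $1+\frac{n^2-1}{n+1-\alpha}$ for some integer $n\ge2$. This covers the whole real line in $\lambda$, where Cai and Shouman treated $0<\lambda\le1$, and Dou, Hu and Peng reached $\lambda\le2$ in positive curvature. The proof rests on sharp eigenvalue bounds for a Hermitian form on the Bergman space. We also obtain a sharp trace inequality for functions with a rotational symmetry.
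\end{abstract}

\maketitle

\section{Introduction}

The conformal metrics on the unit disk with constant Gauss curvature $K$ and constant geodesic curvature $k$ can all be written down. Their conformal factors $e^{2u}$ are given by the solutions of
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta u=Ke^{2u}&\text{in }\B,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\lambda=ke^u&\text{on }\dB
\end{cases}
\end{equation}
with $\lambda=1$, and each solution is a M\"obius transform of a radial one. Other values of $\lambda$ break the conformal invariance. They arise in the variational approach to sharp trace inequalities, where the basic question is whether every solution is radial.

All solutions in this paper are smooth on the closed disk. We call
\[
\alpha:=\frac1{2\pi}\int_{\B}Ke^{2u}
\]
the \emph{total curvature} of $u$. Adding a constant to $u$ rescales $K$ and $k$, but changes neither $\lambda$ nor $\alpha$. Up to such a constant, the radial solutions are
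\[
w_\alpha(x):=-\log\Big(1-\frac\alpha2(1-|x|^2)\Big),\qquad \alpha<2,
\]
for which $K=\alpha(2-\alpha)$ and $k=\lambda-\alpha$. The symmetry question therefore concerns the half-plane $\{\lambda\in\mathbb R,\ \alpha<2\}$. Our first main result answers it at every point off the known line $\lambda=1$. For an integer $n\ge2$, put
\[
\lambda_n(\alpha):=1+\frac{n^2-1}{n+1-\alpha}=n+\frac{(n-1)\alpha}{n+1-\alpha}.
\]

\begin{theorem}\label{thm:main}
Let $\lambda\in\mathbb R\setminus\{1\}$ and $\alpha<2$. Problem \eqref{eq:main} has, for some $K$ and $k$, a non-radial solution of total curvature $\alpha$ if and only if there is an integer $n\ge2$ such that
\[
\begin{cases}
\lambda_n(\alpha)<\lambda<n&\text{if }\alpha<0,\\
\lambda=n&\text{if }\alpha=0,\\
n<\lambda<\lambda_n(\alpha)&\text{if }0<\alpha<2.
\end{cases}
\]
Otherwise, every solution of total curvature $\alpha$ is of the form $w_\alpha+c$.
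\end{theorem}

Symmetry can thus be lost and regained infinitely often as $\lambda$ grows. For $\alpha=-1$, say, non-radial solutions exist exactly when $\lambda\in\{1\}\cup(\frac74,2)\cup(\frac{13}5,3)\cup(\frac72,4)\cup\cdots$.

To state the consequences for prescribed $K$ and $k$, put
\[
k_n(\lambda):=\frac{(\lambda-1)(\lambda-1-n)+n^2-1}{\sqrt{(n^2-1)\,|\lambda-n|\,(n+2-\lambda)}}.
\]

\begin{theorem}\label{thm:Kk}
Let $\lambda\in\mathbb R\setminus\{1\}$ and $k\in\mathbb R$.
\begin{enumerate}
\item For $K=-1$, problem \eqref{eq:main} has a non-radial solution if and only if $\lambda>1$ and $1<k<k_n(\lambda)$, where $n=\lfloor\lambda\rfloor+1$.
\item For $K=1$, every solution is radial if $\lambda\le2$. A non-radial solution exists whenever, for some integer $n\ge2$,
\begin{equation}\label{eq:krange}
n<\lambda<n+2,\qquad \frac{\lambda-2n}{2\sqrt{n(\lambda-n)}}<k<k_n(\lambda).
\end{equation}
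In particular, the threshold $2$ is optimal for every $k$. If $0\le k\le1$, a non-radial solution exists if and only if $\lambda>2$.
\end{enumerate}
\end{theorem}

\noindent The following cases were known.
\begin{enumerate}
\item For $\lambda=1$, the solutions were classified in \cite{LZ95,Ou00,Zha03}; see also \cite{HW06}.
\item For $K=0$, Wang \cite{Wan17} found all solutions for every $\lambda>0$; see also \cite{OPS88}. The case $\alpha=0$ of Theorem~\ref{thm:main} is essentially his result.
\item Cai and Shouman \cite[Theorem 1.1]{CS26} classified the solutions for all $K$ and $k$ when $0<\lambda\le1$. Their P-function identity ends with a sign condition that fails for $\lambda>1$.
\item Dou, Hu and Peng \cite{DHP26}, working with $K=k=1$, proved radial symmetry for $\lambda\le2$, $\lambda\neq1$. For $2<\lambda\le3$ they showed that a non-radial solution must have $u_z^2\ne u_{zz}$ at the origin, without deciding whether one exists. They also record a question of Dou and Xu on the case $K=1$, $k=0$, $1<\lambda<2$. Theorem~\ref{thm:Kk}(2) decides the symmetry question for both equations and all $\lambda\ne1$.
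\end{enumerate}
We know of no earlier symmetry result for $K<0$ and $\lambda>1$, nor for $K>0$ and $\lambda>2$ beyond the one just quoted. Two questions are not settled here. We do not list the non-radial solutions when they exist. For $K=1$ and $\lambda>2$, we do not claim that \eqref{eq:krange} is necessary, since solutions with $\alpha\ge2$ then come into play.

Our starting point is the holomorphic lift of $e^{-u}$ and its outer factor $g$, which we take from \cite{DHP26}. We observe that $g'/z$ is a null vector of a Hermitian form on the Bergman space, and that the curvature enters this form through a single holomorphic function whose squared Hardy norm is $|\alpha|/2$. Symmetry then follows from sharp bounds on the individual eigenvalues of the form. For $K<0$ these come from an isoperimetric inequality on a cone, and for $K>0$ from testing with Blaschke products. The non-radial solutions are produced by global bifurcation.

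\vspace{1em}

Our second main result concerns the functionals
\[
F_{\lambda,\alpha}(u):=\frac1{4\pi}\int_{\B}|\nabla u|^2+\frac\lambda{2\pi}\int_{\dB}u-\frac\alpha2\log\Big(\frac1\pi\int_{\B}e^{2u}\Big)-(\lambda-\alpha)\log\Big(\frac1{2\pi}\int_{\dB}e^u\Big).
\]
For $\alpha<2$, Cai and Shouman \cite{CS26} proved that $w_\alpha$ minimizes $F_{\lambda,\alpha}$ on $H^1(\B)$ when $\lambda\le1$, and that there is no lower bound when $\lambda>1$. Call a function \emph{$n$-invariant} if it is unchanged by the rotation through $2\pi/n$.

\begin{theorem}\label{thm:ineq}
Let $\alpha<0$ and $n\ge2$. The inequality
\[
F_{\lambda,\alpha}(u)\ge-\frac\alpha2-\Big(1-\frac\alpha2\Big)\log\Big(1-\frac\alpha2\Big)
\]
holds for all $n$-invariant $u\in H^1(\B)$ if and only if $\lambda\le\lambda_n(\alpha)$. In that range, equality holds only for $u=w_\alpha+c$.
\end{theorem}

In the limit $\alpha\to0$ this becomes the Lebedev--Milin inequality improved by the factor $n$; compare \cite{OPS88,Wid88}.

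\vspace{1em}

\noindent\textbf{AI disclosure statement:} This paper was written by an AI system.

\vspace{1em}

\noindent\textbf{Organization of the rest of the paper.} Section~\ref{sec:class} states the necessary conditions for symmetry breaking and reduces them to a linear problem. Sections~\ref{sec:neg} and~\ref{sec:pos} prove them for $K<0$ and $K>0$. Section~\ref{sec:exist} constructs non-radial solutions and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:Kk}. Theorem~\ref{thm:ineq} is proved in Section~\ref{sec:ineq}.

\section{Classification results}\label{sec:class}

The following is a more precise form of the symmetry half of Theorem~\ref{thm:main}. It puts no restriction on $\alpha$.

\begin{theorem}\label{thm:nec}
Let $u$ be a non-radial solution of \eqref{eq:main} with $\lambda\ne1$. Then $\lambda>1$, and the following hold.
\begin{enumerate}
\item If $K=0$, then $\lambda$ is an integer and $u=-\log|1-az^\lambda|^2+c$ with $0<|a|<1$.
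\item If $K<0$, then $(\lambda-1)(n+1-\alpha)>n^2-1$ for $n=\lfloor\lambda\rfloor+1$.
\item If $K>0$, then $\lambda>2$ and $(\lambda-1)(n+1-\alpha)<n^2-1$ for $n=\lceil\lambda\rceil-1$.
\end{enumerate}
\end{theorem}

We write $z=re^{i\theta}$ and $\dd A=\dd x/\pi$, and $\fint$ denotes the mean over $\dB$. The Bergman space is $A^2$, and $\zeta_j$ is the $j$-th Taylor coefficient of a holomorphic function $\zeta$. Set
\[
\mu:=\lambda-1,\quad s:=\frac{|\alpha|}2,\quad e_j:=\frac1{(j+1)(j+2)},\quad b_j:=(j+1)(j+2)(j+3).
\]
Let $v:=e^{-u}$ and $f:=v|_{\dB}$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:v}
v\Delta v=K+|\nabla v|^2\ \text{ in }\B,\qquad v_r=\lambda f-k\ \text{ on }\dB.
\end{equation}
Let $g$ be the zero-free holomorphic function with $|g|^2=f$ on $\dB$ and $g(0)>0$. It is smooth up to the boundary. Put $E:=v/|g|^2$, so that
\begin{equation}\label{eq:E}
\Delta\log E=Ke^{2u}\ \text{ in }\B,\qquad E=1\ \text{ on }\dB,\qquad \fint E_r=\alpha.
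\end{equation}
Finally, define a bounded Hermitian form on $A^2$ by
\[
H(\zeta,\eta):=\int_{\B}\big(|z|^2-\mu(1-|z|^2)E\big)\,\zeta\bar\eta\dd A.
\]

\begin{lemma}\label{lem:null}
Let $\lambda\neq1$. Then $h:=g'/z$ is holomorphic, and $H(h,\eta)=0$ for all $\eta\in A^2$. Moreover, $h\equiv0$ if and only if $u$ is radial, and in that case $\alpha<2$ and $u=w_\alpha+c$.
\end{lemma}

\begin{proof}
{\bf Step 1:} This step follows \cite[Section 2]{DHP26}. The function $S:=v_{zz}/v=u_z^2-u_{zz}$ is holomorphic, because $u_{z\bar z}=-\frac K4e^{2u}$. On $\dB$,
\begin{equation}\label{eq:polar}
4z^2v_{zz}=\Delta v-2v_r-2f_{\theta\theta}-2i(v_{r\theta}-f_\theta).
\end{equation}
By \eqref{eq:v}, $\operatorname{Im}(z^2S)=-\mu f_\theta/(2f)=\mu\operatorname{Im}(zg'/g)$ on $\dB$. Both holomorphic functions vanish at the origin, so
\begin{equation}\label{eq:S}
z^2S=\mu\,zg'/g\quad\text{in }\B.
\end{equation}
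Since $\mu\ne0$, this gives $g'(0)=0$ and $S=\mu h/g$.

If $u$ is radial, then $g$ is constant and $h\equiv0$. If $h\equiv0$, then $v_{zz}=0$, so $v$ is a combination of $1,x_1,x_2,|x|^2$. Being constant on $\dB$, it is a multiple of $1-\frac\alpha2(1-|x|^2)$, and $v(0)>0$ forces $\alpha<2$.

{\bf Step 2:} The function $Y:=v/\bar g$ satisfies $Y_{zz}=SY=\mu Eh$ in $\B$ and $Y=g$ on $\dB$. For a holomorphic polynomial $\eta$, an integration by parts gives
\[
\mu\int_{\B}(1-|z|^2)Eh\bar\eta\dd A=\int_{\B}(1-|z|^2)\,\partial_z^2(Y\bar\eta)\dd A=\int_{\B}\partial_z(\bar z\bar\eta Y)\dd A.
\]
The last integral depends only on the boundary values of $Y$. It therefore equals $\int\bar z\bar\eta g'\dd A=\int|z|^2h\bar\eta\dd A$. Polynomials are dense in $A^2$, so the lemma follows.
\end{proof}

The next lemma is a factorization of de Branges--Rovnyak type \cite{dBR66}.

\begin{lemma}\label{lem:factor}
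Let $K\ne0$ and $\sigma:=\operatorname{sign}K$. There is a holomorphic function $\Gamma$ on $\B$, with values in a Hilbert space, such that
\[
E=1-\sigma(1-|z|^2)\|\Gamma(z)\|^2,\qquad \sum_{j\ge0}\|\Gamma_j\|^2=s.
\]
In particular $|E-1|\le s$. If $u$ is not radial, then $\Gamma$ is not constant.
\end{lemma}

\begin{proof}
Let $y^1,y^2$ be a fundamental system for $y''=Sy$; it is smooth up to the boundary. As $v$ is real and $v_{zz}=Sv$, we have $v=\sum M_{pq}y^p\overline{y^q}$ for a constant Hermitian matrix $M$. By \eqref{eq:v}, $K=4\det M\,|\det(y,y')|^2$. Diagonalizing $M$, we obtain Liouville's representation
\begin{equation}\label{eq:lift}
v=|\psi^1|^2+\sigma|\psi^2|^2,\qquad |K|=4|\det(\psi,\psi')|^2,
\end{equation}
with $\psi=(\psi^1,\psi^2)$ holomorphic. Put $\Phi:=\psi/g$, so that $E=|\Phi^1|^2+\sigma|\Phi^2|^2$.

Suppose that $\Theta$ is a $\mathbb C^2$-valued holomorphic function, smooth up to the boundary, with $\|\Theta\|=1$ on $\dB$. Define $\Gamma^\Theta(z):=\big(\sum_{j\ge0}\Theta_{j+p}z^j\big)_{p\ge1}\in\ell^2(\mathbb N;\mathbb C^2)$. Comparing the coefficients of $z^i\bar z^j$, and using $\sum_{p\ge0}\langle\Theta_{i+p},\Theta_p\rangle=\delta_{i0}$, we find
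\[
1-\|\Theta(z)\|^2=(1-|z|^2)\|\Gamma^\Theta(z)\|^2.
\]
If $K>0$, take $\Gamma=\Gamma^\Phi$. If $K<0$, then $\Phi^1$ has no zero in the closed disk. In that case $\Theta:=(1,\Phi^2)/\Phi^1$ has norm one on $\dB$ and $E-1=|\Phi^1|^2(1-\|\Theta\|^2)$, so we take $\Gamma=\Phi^1\Gamma^\Theta$.

Letting $r\to1$ and using \eqref{eq:E}, we get $\sum\|\Gamma_j\|^2=\frac12|\fint E_r|=s$. The bound on $E$ follows from the Cauchy--Schwarz inequality. If $\Gamma$ is constant, then $E$ is radial, and so is $Ke^{2u}=\Delta\log E$.
\end{proof}

In terms of Taylor coefficients, Lemma~\ref{lem:factor} says that
\begin{equation}\label{eq:H}
H(\zeta,\eta)=\sum_{j\ge0}a_j\zeta_j\bar\eta_j+2\sigma\mu\sum_{l\ge0}\frac{\langle(\Gamma\zeta)_l,(\Gamma\eta)_l\rangle}{b_l},\qquad a_j:=(j+1-\mu)e_j.
\end{equation}
When $K=0$ we have $E\equiv1$, and the second sum is absent.

\begin{proof}[Proof of Theorem~\ref{thm:nec} when $\lambda<1$ or $K=0$]
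By Lemma~\ref{lem:null}, $h$ is a non-zero null vector of $H$. If $\mu<0$, then $H$ is positive definite by its definition, which is a contradiction. If $K=0$, then $a_jh_j=0$ for all $j$. Hence $\lambda\ge2$ is an integer and $h$ is a multiple of $z^{\lambda-2}$. Thus $g=g(0)(1-az^\lambda)$, and $|a|<1$ because $g$ has no zeros in the closed disk.
\end{proof}

\section{Proof of Theorem~\ref{thm:nec} for $K<0$}\label{sec:neg}

In this section $0<\delta\le1$, and terms with a zero denominator are omitted from sums. We begin with the isoperimetric inequality on a cone of angle $2\pi\delta$, proved by the method of Hurwitz \cite{Hur02}.

\begin{lemma}\label{lem:cone}
Let $W=\sum_{j\in\mathbb Z}W_je^{ij\theta}$ be smooth, with $W_{-1}=0$ if $\delta=1$. Then
\[
\sum_j\frac{|W_j|^2}{j+\delta}\le\frac1\delta\Big(\fint|W|\Big)^2.
\]
\end{lemma}

\begin{proof}
The curve $Z(\theta):=\sum_j\frac{W_j}{j+\delta}e^{i(j+\delta)\theta}$ satisfies $|Z_\theta|=|W|$ and $Z(\theta+2\pi)=e^{2\pi i\delta}Z(\theta)$. The left-hand side of the inequality equals $\frac1{2\pi i}\int_0^{2\pi}\bar Z\dd Z$, which does not depend on the parametrization. Fix $\epsilon>0$, let $M:=\fint|W|+\epsilon$, and introduce the parameter $t$ by $\dd t=M^{-1}(|W|+\epsilon)\dd\theta$. Then $Z=\sum\tilde Z_je^{i(j+\delta)t}$ and $|Z_t|\le M$. Each number $j+\delta$ is either nonpositive or at least $\delta$. Hence the left-hand side is
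\[
\sum_j(j+\delta)|\tilde Z_j|^2\le\frac1\delta\sum_j(j+\delta)^2|\tilde Z_j|^2\le\frac{M^2}\delta.
\]
Now let $\epsilon\to0$.
\end{proof}

For $m=0$, the next lemma is a dual form of the inequalities of Carleman \cite{Car21} and Burbea \cite{Bur87}. For $m\geq1$, the negative terms on the left are essential.

\begin{lemma}\label{lem:neg}
Let $m\ge0$ be an integer and let $\Gamma$ be non-constant with $\sum\|\Gamma_i\|^2=s$. Let $(G_l)_{l\ge0}$ be vectors with $0<\sum b_l\|G_l\|^2<\infty$, and put $\omega_j:=\sum_{i\ge0}\langle G_{i+j},\Gamma_i\rangle$ for $j\geq0$. Assume that $\omega_j$ decays faster than every power of $j$, and that $\omega_{m-1}=0$ if $\delta=1$ and $m\geq1$. Then
\begin{equation}\label{eq:neg}
(m+3)\sum_{j\ge0}\frac{(j+1)(j+2)}{j-m+\delta}|\omega_j|^2<\frac s\delta\sum_{l\ge0}b_l\|G_l\|^2.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1:} Define the sequences
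\[
\kappa_j:=\sqrt{3(j+1)(j+2)},\qquad \beta_j:=\frac{\kappa_{m-j}}{\sqrt{b_m}},\qquad c_j:=\sum_p\beta_p\kappa_{j-p},
\]
where $\kappa_j=\beta_j=0$ for $j<0$. Since $\sum_{j\le l}\kappa_j^2=b_l$, we have $\sum\beta_j^2=1$ and $c_m^2=b_m$. Also $c_j=0$ for $j<0$. For $p\ge0$, consider the functions
\[
U_p:=\sum_{l\geq0}\kappa_{l-p}G_le^{il\theta},\qquad V_p:=\sum_{q\geq0}\beta_{p-q}\Gamma_qe^{iq\theta}.
\]
They satisfy
\[
\sum_p\fint\|U_p\|^2=\sum_lb_l\|G_l\|^2,\qquad \sum_p\fint\|V_p\|^2=s.
\]
So $W:=\sum_p\langle U_p,V_p\rangle$ converges in $L^1$, with $(\fint|W|)^2\le s\sum b_l\|G_l\|^2$. Multiplying out the Fourier series gives $W=\sum_{j\ge0}c_j\omega_je^{ij\theta}$, which is smooth. Lemma~\ref{lem:cone}, applied to $e^{-im\theta}W$, yields
\begin{equation}\label{eq:cj}
\sum_{j\ge0}\frac{c_j^2|\omega_j|^2}{j-m+\delta}\le\frac s\delta\sum_lb_l\|G_l\|^2.
\end{equation}

{\bf Step 2:} For each $p\geq0$, the ratio $\kappa_{j-p}/\kappa_j$ is nondecreasing in $j\ge0$. Hence so is $c_j/\kappa_j$, and $c_m^2/\kappa_m^2=(m+3)/3$. Therefore $c_j^2-(m+3)(j+1)(j+2)$ is nonnegative for $j\ge m$ and nonpositive for $j<m$. The denominator $j-m+\delta$ has the same sign. Thus \eqref{eq:cj} implies \eqref{eq:neg} with $\le$ in place of $<$.

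{\bf Step 3:} Suppose that equality holds. We claim that $\omega_j=0$ for $j\ne m$. If $m\ge1$, this follows from Step 2, because $\beta_1>0$ makes $c_j/\kappa_j$ strictly increasing. If $m=0$, it follows from
\[
\sum_j\frac{\kappa_j^2|\omega_j|^2}{j+\delta}\le\frac1\delta\sum_j\kappa_j^2|\omega_j|^2\le\frac s\delta\sum_j\kappa_j^2\sum_{l\ge j}\|G_l\|^2=\frac s\delta\sum_lb_l\|G_l\|^2.
\]
Equality now reads $b_m|\omega_m|^2=s\sum b_l\|G_l\|^2$. Since $|\omega_m|^2\le s\sum_{l\ge m}\|G_l\|^2$, we get $G_l=0$ for $l\ne m$. Then $|\omega_m|\le\|G_m\|\|\Gamma_0\|$ gives $\|\Gamma_0\|^2=s$. So $\Gamma$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(2)]
We know that $\mu>0$. Write $\mu=m+1-\delta$ with $m=n-2\geq0$ and $0<\delta\le1$, so that $a_j=(j-m+\delta)e_j$. Put $G_l:=(\Gamma h)_l/b_l$; these vectors are not all zero. By Lemma~\ref{lem:null} and \eqref{eq:H}, the equations $H(h,z^j)=0$ and $H(h,h)=0$ say that
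\[
a_jh_j=2\mu\omega_j,\qquad \sum_ja_j|h_j|^2=2\mu\sum_lb_l\|G_l\|^2.
\]
The first shows that $\omega_j$ decays rapidly and vanishes when $a_j=0$. Combining the two and applying Lemma~\ref{lem:neg},
\[
\sum_lb_l\|G_l\|^2=2\mu\sum_j\frac{|\omega_j|^2}{a_j}<\frac{2\mu s}{\delta(m+3)}\sum_lb_l\|G_l\|^2.
\]
Hence $-\mu\alpha>(n-1-\mu)(n+1)$, which is the assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:nec} for $K>0$}\label{sec:pos}

We need a topological lemma, whose idea is due to Fisher and Micchelli \cite{FM80}. Unimodular constants count as Blaschke products of degree zero.

\begin{lemma}\label{lem:FM}
Every closed subspace of $A^2$ of codimension at most $m$ contains a Blaschke product of degree at most $m$.
\end{lemma}

\begin{proof}
Let $c\in\mathbb C^{m+1}\setminus\{0\}$. By the Carath\'eodory--Fej\'er theorem (see \cite{Gar07}), there is a unique holomorphic function of least supremum norm whose first $m+1$ Taylor coefficients are $c$. It equals $N(c)B^c$, where $N(c)>0$ and $B^c$ is a Blaschke product of degree at most $m$. The function $N$ is a norm on $\mathbb C^{m+1}$. By uniqueness and Montel's theorem, $c\mapsto B^c$ is odd and continuous into $A^2$. The subspace is the kernel of a bounded linear map $A^2\to\mathbb C^m$. Composing, we get an odd continuous map $\mathbb S^{2m+1}\to\mathbb C^m$, which has a zero by the Borsuk--Ulam theorem.
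\end{proof}

\begin{lemma}\label{lem:pos}
Let $\Gamma$ be non-constant with $\sum\|\Gamma_i\|^2=s$, and let $B$ be a Blaschke product of degree at most $m$. Then
\[
(m+3)\sum_{l\ge0}\frac{\|(\Gamma B)_l\|^2}{b_l}<s\sum_{j\ge0}(m+1-j)e_j|B_j|^2.
\]
\end{lemma}

\begin{proof}
Put $p_j:=|B_j|^2$ and $x_l:=\|(\Gamma B)_l\|^2$. Since $|B|=1$ on $\dB$,
\begin{equation}\label{eq:moments}
\sum_jp_j=1,\qquad \sum_j(m-j)p_j=m-\deg B\ge0,\qquad \sum_lx_l=s.
\end{equation}
By the Cauchy--Schwarz inequality, $x_l\le s\sum_{j\le l}p_j$. Therefore
\begin{equation}\label{eq:drop}
\sum_l\frac{x_l}{b_l}=\frac s{b_m}+\sum_l\Big(\frac1{b_l}-\frac1{b_m}\Big)x_l\le\frac s{b_m}+s\sum_{j<m}p_j\sum_{l=j}^{m-1}\Big(\frac1{b_l}-\frac1{b_m}\Big).
\end{equation}
Using $1/b_l=(e_l-e_{l+1})/2$ and $(m+3)/b_m=e_m$, we obtain
\[
\frac{m+3}s\sum_l\frac{x_l}{b_l}\le e_m+\sum_{j<m}p_j\Big(\frac{m+3}2(e_j-e_m)-(m-j)e_m\Big).
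\]
On the other hand, \eqref{eq:moments} gives
\[
\sum_j(m+1-j)e_jp_j\ge e_m+\sum_jp_j(m+1-j)(e_j-e_m).
\]
Subtract the first right-hand side from the second. For $j\ge m$, the coefficient of $p_j$ is $(m+1-j)(e_j-e_m)\ge0$. For $j<m$, it is
\[
\frac{m-1-2j}2(e_j-e_m)+(m-j)e_m=\frac{(m-j)(m+1-j)}{2(m+2)}\,e_j>0.
\]
This proves the non-strict inequality. Equality would force $p_j=0$ for $j<m$, so that $B$ is a multiple of $z^m$. By \eqref{eq:drop}, it would also force $x_l=0$ for $l>m$. Then $\Gamma$ would be constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}(3)]
If $0<\mu\le1$, then all $a_j\ge0$, and \eqref{eq:H} gives $H(h,h)>0$. So $\mu>1$. Write $\mu=m+1+\delta$ with $m=n-2\ge0$ and $0<\delta\le1$, so that $a_j=(j-m-\delta)e_j$.

By \eqref{eq:H}, $H$ is positive definite on $z^{m+1}A^2$. Hence every subspace on which $H\le0$ has dimension at most $m+1$. Let $\mathcal N$ be a maximal subspace on which $H$ is negative definite. Since $h$ is a non-zero null vector, $H\le0$ on $\mathcal N\oplus\mathbb Ch$, and so $\dim\mathcal N\le m$. By maximality, $H\ge0$ on the $H$-orthogonal complement of $\mathcal N$. Lemma~\ref{lem:FM} then gives a Blaschke product $B$ of degree at most $m$ with $H(B,B)\ge0$.

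Suppose that the assertion fails. This means that $2\mu s\le\delta(m+3)$. By \eqref{eq:H} and Lemma~\ref{lem:pos},
\[
H(B,B)<\sum_j\big(j-m-\delta+\delta(m+1-j)\big)e_j|B_j|^2=-(1-\delta)\sum_j(m-j)e_j|B_j|^2.
\]
Since $(m-j)e_j\ge(m-j)e_m$ for all $j$, the last sum is nonnegative by \eqref{eq:moments}. Hence $H(B,B)<0$, a contradiction.
\end{proof}

\section{Existence of non-radial solutions}\label{sec:exist}

Put $L:=\fint e^u$. Integrating \eqref{eq:main} gives $kL=\lambda-\alpha$. On $\dB$, let $\rho:=|g|=e^{-u/2}$ and $D:=E_r$. By \eqref{eq:E}, $D$ has the sign of $K$ and has mean $\alpha$.

\begin{lemma}\label{lem:ode}
Let $\lambda>1$. Then
\begin{equation}\label{eq:ode}
4\rho_{\theta\theta}+(\lambda^2-2\mu D)\rho=(K+k^2)\rho^{-3},
\end{equation}
and $K+k^2>0$. If $K>0$, then $\sqrt{K+k^2}\,L\le\lambda$.
\end{lemma}

\begin{proof}
We have $2f\operatorname{Re}(zg'/g)=v_r-fD$ on $\dB$. The real part of \eqref{eq:polar}, together with \eqref{eq:S}, gives $\Delta v-2v_r-2f_{\theta\theta}=2\mu(v_r-fD)$. Inserting \eqref{eq:v}, we get
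\[
2ff_{\theta\theta}-f_\theta^2+(\lambda^2-2\mu D)f^2=K+k^2,
\]
which is \eqref{eq:ode}. Dividing \eqref{eq:ode} by $\rho$ and averaging gives $(K+k^2)\fint\rho^{-4}\ge\lambda^2-2\mu\alpha$. So $K+k^2>0$ also when $K\le0$.

Let $K>0$. By \eqref{eq:ode}, the function $y:=\rho\sin\big(\frac12\sqrt{K+k^2}\int_0^\theta\rho^{-2}\big)$ solves $4y_{\theta\theta}+(\lambda^2-2\mu D)y=0$ on $\mathbb R$. The mean spacing of its zeros is $2\pi/(\sqrt{K+k^2}\,L)$. Since $D\ge0$, Sturm's comparison theorem shows that consecutive zeros are at least $2\pi/\lambda$ apart.
\end{proof}

Until the end of Proposition~\ref{prop:branch}, we fix $n\ge2$ and
\[
\lambda\in(1,n)\cup(n,n+2).
\]
Note that $\lambda\notin n\mathbb N$. If $u$ is $n$-invariant, then so is $g$, and $h_j=0$ unless $j+2\in n\mathbb N$.

\begin{lemma}\label{lem:bound}
The non-radial $n$-invariant solutions whose total curvature lies in a given compact subset of $(-\infty,2n)$ are uniformly bounded, up to additive constants.
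\end{lemma}

\begin{proof}
{\bf Step 1:} Normalize each solution so that $\max\rho=1$. By Lemma~\ref{lem:ode}, $4\rho_{\theta\theta}\ge-|\lambda^2-2\mu D|$. Since $\rho_{\theta\theta}$ has mean zero and $\fint|D|=|\alpha|$, we get $|\rho_\theta|\le C$. In particular $c\le\sum|g_j|^2\le1$. Since $E\le C$, the equation $H(h,h)=0$ gives
\begin{equation}\label{eq:energy}
\sum_jj|g_j|^2=\int_{\B}|z|^2|h|^2\dd A\le C\int_{\B}(1-|z|^2)|h|^2\dd A=C\sum_{j\ge2}\frac j{j-1}|g_j|^2\le2C.
\end{equation}

{\bf Step 2:} We claim that $|K|\ge c>0$. Suppose that $K\to0$ along a sequence of solutions; we pass to subsequences freely. By Step 1, $g$ converges in the Hardy space to a non-zero function, which has no zeros in $\B$ by Hurwitz's theorem. We show that $E\to|z|^{2d}$ pointwise for some integer $d\ge0$.

If $K\le0$, then $e^u\le|g|^{-2}$. So $Ke^{2u}$ tends to zero locally uniformly in $\B$ and is bounded in $L^1$. Green's representation for \eqref{eq:E} gives $E\to1$.

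If $K>0$, then $E=\|\Phi\|^2$ with $\Phi=\psi/g$, and $\sum j\|\Phi_j\|^2=\alpha/2$. So $\Phi$ converges in the Hardy space to a limit of norm one almost everywhere on $\dB$. The limit has zero Wronskian by \eqref{eq:lift}. It is therefore a constant unit vector times an inner function $B$ with $\sum j|B_j|^2<n$. Such a $B$ is a Blaschke product of degree $d<n$. As $|B|$ is $n$-invariant, $|B|=|z|^d$.

By the first inequality in \eqref{eq:energy}, and the compact embedding of $A^2$ in $L^2((1-|z|^2)\dd A)$, the functions $h/\|h\|_{A^2}$ have a non-zero weak limit. It is a null vector of the form $H$ with $E=|z|^{2d}$. This form is diagonal, with entries $\frac1{j+2}-\mu e_{j+d}$. So one of these vanishes with $N:=j+2\in n\mathbb N$, that is,
\[
\lambda=N+2d+\frac{d(d-1)}N.
\]
Then $\lambda\in n\mathbb N$ or $\lambda\ge n+2$. Both are excluded, and the claim follows.

{\bf Step 3:} By Step 2, $\int e^{2u}=2\pi\alpha/K\le C$, and hence $\int_{\B}|g|^{-4}\le C$. The function $|g|$ lies below the harmonic extension of the Lipschitz function $\rho$. Thus $|g(z)|\le\rho(z_0)+C|z-z_0|^{1/2}$ for every $z_0\in\dB$. Since $|z-z_0|^{-2}$ is not integrable on $\B$, we get $\min\rho\ge c$. So $c\le|g|\le1$ in $\B$ and $u\ge-C$, and it follows that $K$ and $k$ are bounded.

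If $K<0$, then $e^u\le|g|^{-2}\le C$. If $K>0$, we use the P-function $\Delta v$ of \cite{CS26}. It equals $4\|\psi'\|^2$, so it is subharmonic, and it is bounded on $\dB$ by \eqref{eq:v}. Hence $v\ge K/\max\Delta v\ge c$.
\end{proof}

For $j\geq1$, define
\[
\alpha_j:=j+1-\frac{j^2-1}\mu,\qquad d_j(\alpha):=j^2-1-\mu(j+1-\alpha)=\mu(\alpha-\alpha_j).
\]
We have $\alpha_n=(n+1)(\lambda-n)/\mu$ and $2-\alpha_n=(n-1)(n+2-\lambda)/\mu>0$. In particular,
\begin{equation}\label{eq:kn}
\frac{\lambda-\alpha_n}{\sqrt{|\alpha_n|(2-\alpha_n)}}=k_n(\lambda).
\end{equation}

Let $X$ be the space of continuous $n$-invariant functions on the closed disk that are even in $x_2$ and have mean zero on $\dB$. For $(\alpha,u)\in\mathbb R\times X$, put
\[
K:=\frac{2\pi\alpha}{\int_{\B}e^{2u}},\qquad k:=\frac{\lambda-\alpha}{\fint e^u}.
\]
Let $\mathcal T(\alpha,u)\in X$ be the weak solution $U$ of $-\Delta U=Ke^{2u}$, $U_r=ke^u-\lambda$. By elliptic regularity, $\mathcal T$ is a compact $C^1$ map. Its fixed points $u=\mathcal T(\alpha,u)$ are the solutions of \eqref{eq:main} in $X$ with total curvature $\alpha$. The radial ones form the closed set $\mathcal R:=\{(\alpha,w_\alpha):\alpha<2\}$.

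\begin{proposition}\label{prop:branch}
There is a connected set $\mathcal C$ of fixed points that meets $\mathcal R$ exactly at $(\alpha_n,w_{\alpha_n})$. On $\mathcal C$, the total curvature never vanishes. It takes every value in $(-\infty,\alpha_n)$ if $\lambda<n$, and every value in $(\alpha_n,2n)$ if $\lambda>n$.
\end{proposition}

\begin{proof}
{\bf Step 1:} At $(\alpha,w_\alpha)$, the operator $I-\mathcal T_u$ is symmetric for the Dirichlet inner product, with quadratic form
\[
\mathcal Q(\varphi)=\int_{\B}|\nabla\varphi|^2-2K\int_{\B}e^{2w_\alpha}(\varphi-\bar\varphi)^2-k\int_{\dB}\varphi^2.
\]
Here $\bar\varphi$ is the mean of $\varphi$ with respect to $e^{2w_\alpha}\dd x$. The form splits into Fourier modes. Put $\xi_j(r):=r^j(j+1+rw_\alpha'(r))$. Then $\xi_j\cos j\theta$ solves $-\Delta\varphi=2Ke^{2w_\alpha}\varphi$.

A radial element of the kernel has $\varphi(1)=\varphi'(1)=0$, and $\varphi-\bar\varphi$ is a multiple of $\xi_0$. Since $\xi_0'(1)=-K$, and $\xi_0\equiv1$ when $K=0$, such a $\varphi$ is constant and hence zero. For $j\ge1$, the function $\xi_j$ is positive on $(0,1]$, and $\xi_j'(1)-k\xi_j(1)=d_j(\alpha)$. Therefore
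\begin{equation}\label{eq:Q}
\mathcal Q\big(\xi_j\eta(r)\cos j\theta\big)=\pi\int_0^1\xi_j^2\eta'^2\,r\dd r+\pi\xi_j(1)\,d_j(\alpha)\,\eta(1)^2.
\end{equation}
So the $j$-th mode is degenerate exactly when $\alpha=\alpha_j$. It has one negative direction if $\alpha<\alpha_j$, and none if $\alpha>\alpha_j$. Only the modes $j\in n\mathbb N$ occur. We have $\alpha_j\to-\infty$, and $\alpha_j<\alpha_n$ for $j>n$ because $\mu<n+1$. Hence the Leray--Schauder index of $w_\alpha$ changes sign at $\alpha_n$.

Let $\mathcal S$ be the closure of the set of non-radial fixed points. The change of index shows that $(\alpha_n,w_{\alpha_n})\in\mathcal S$. Let $\mathcal C$ be the component of $\mathcal S$ containing this point.

{\bf Step 2:} Let $\Sigma$ be the sector $\{0<\theta<\pi/n\}$ of $\B$. For a fixed point $(\alpha,u)$, consider the form
\[
\int_\Sigma\big(|\nabla\varphi|^2-2Ke^{2u}\varphi^2\big)-k\int_{\partial\Sigma\cap\dB}e^u\varphi^2
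\]
on the $H^1$ functions vanishing on the two radii. Let $\tau_1<\tau_2$ be its first two eigenvalues relative to $L^2(\Sigma)$. The first is simple, and all eigenvalues depend continuously on $(\alpha,u)$.

If $u$ is not radial, then $u_\theta$ is an eigenfunction with eigenvalue zero. So zero is an eigenvalue at every point of $\mathcal S$, and $\{\tau_1=0\}$ is both closed and open in $\mathcal S$. At $w_\alpha$, the eigenvalue $\tau_1$ belongs to the mode $\sin n\theta$. By \eqref{eq:Q}, it vanishes if and only if $\alpha=\alpha_n$. Hence $\tau_1=0$ on $\mathcal C$, and $\mathcal C$ meets $\mathcal R$ only at $(\alpha_n,w_{\alpha_n})$.

{\bf Step 3:} The set $\mathcal C$ is unbounded, by the argument of Rabinowitz \cite{Rab71}. We recall it, because $\mathcal R$ does not extend over all $\alpha\in\mathbb R$. If $\mathcal C$ were bounded, it would be compact. By Whyburn's separation lemma, it would have a bounded open neighborhood $\mathcal O$ with $\partial\mathcal O\cap\mathcal S=\emptyset$, whose closure meets $\mathcal R$ only in a short arc around $(\alpha_n,w_{\alpha_n})$.

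The total degree of the non-radial fixed points in the slice $\mathcal O_\alpha$ is locally constant for $\alpha\ne\alpha_n$. It vanishes for large $|\alpha|$, hence for all $\alpha\ne\alpha_n$. So for $\alpha\neq\alpha_n$ close to $\alpha_n$, the index of $w_\alpha$ equals the degree of $I-\mathcal T(\alpha,\cdot)$ on $\mathcal O_\alpha$. This degree is constant near $\alpha_n$, contradicting Step 1.

{\bf Step 4:} The values of $\alpha$ on $\mathcal C$ form an interval containing $\alpha_n$. It omits $0$, by Theorem~\ref{thm:nec}(1) and $\lambda\notin n\mathbb N$. By Step 3 and Lemma~\ref{lem:bound}, it lies in no compact subset of $(-\infty,2n)$. Since $\alpha_n$ has the sign of $\lambda-n$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Theorem~\ref{thm:nec}, and Lemma~\ref{lem:null} identifies the radial solutions. For $\alpha=0$ and $\lambda=n$, the function $-\log|1-az^n|^2$ is a solution with $k=n(1-|a|^2)$.

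If $\alpha<0$ and $\lambda_n(\alpha)<\lambda<n$, then $1<\lambda<n$ and $\alpha<\alpha_n$. If $0<\alpha<2$ and $n<\lambda<\lambda_n(\alpha)$, then $n<\lambda<n+2$ and $\alpha_n<\alpha<2$. In both cases Proposition~\ref{prop:branch} gives a non-radial solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kk}]
The ratio $k/\sqrt{|K|}$ is unchanged when a constant is added to $u$. It is continuous on $\mathcal C$, and by \eqref{eq:kn} it equals $k_n(\lambda)$ at the only radial point of $\mathcal C$.

(1) Let $K=-1$. By Theorem~\ref{thm:nec} we may assume $\lambda>1$. Every solution has $kL=\lambda-\alpha>0$, so $k>1$ by Lemma~\ref{lem:ode}. Bol's inequality \cite{Bol41} states that a disk of curvature $-1$, with area $\mathcal A$ and perimeter $\mathcal L$, satisfies $\mathcal L^2\ge4\pi\mathcal A+\mathcal A^2$. Here it reads $L^2\ge|\alpha|(2-\alpha)$, and so
\[
k\le\frac{\lambda-\alpha}{\sqrt{|\alpha|(2-\alpha)}}.
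\]
The right-hand side is strictly increasing in $\alpha<0$ and tends to $1$ as $\alpha\to-\infty$. A non-radial solution has $\alpha<\alpha_n$ by Theorem~\ref{thm:nec}(2), hence $k<k_n(\lambda)$. Conversely, $\alpha$ is unbounded below on $\mathcal C$. So $k/\sqrt{|K|}$ takes every value in $(1,k_n(\lambda))$ on $\mathcal C$.

(2) The first assertion is contained in Theorem~\ref{thm:nec}. Let $n<\lambda<n+2$, and normalize the solutions in $\mathcal C$ so that $K=1$. At points with $\alpha>\lambda$, Lemma~\ref{lem:ode} gives
\[
\frac k{\sqrt{1+k^2}}=\frac{\lambda-\alpha}{\sqrt{1+k^2}\,L}\le1-\frac\alpha\lambda.
\]
Letting $\alpha\to2n$, we find $\inf_{\mathcal C}k\le(\lambda-2n)/(2\sqrt{n(\lambda-n)})$. By connectedness, every $k$ in \eqref{eq:krange} is attained by a non-radial solution.

For $n=2$, the interval \eqref{eq:krange} exhausts $\mathbb R$ as $\lambda\downarrow2$. Finally, for any $\lambda>2$ take $n=\lceil\lambda\rceil-1$. The left endpoint in \eqref{eq:krange} is negative, and $k_n(\lambda)\ge(n^2-n)/\sqrt{n^2-1}>1$.
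\end{proof}

\section{A sharp inequality under rotational symmetry}\label{sec:ineq}

For $n$-invariant solutions, symmetry persists up to the $n$-th threshold.

\begin{lemma}\label{lem:sym}
If $\alpha<0$ and $\lambda\le\lambda_n(\alpha)$, then every $n$-invariant solution of total curvature $\alpha$ is radial.
\end{lemma}

\begin{proof}
For $\lambda<1$, use Theorem~\ref{thm:nec}. For $\lambda=1$, \eqref{eq:S} gives $v_{zz}=0$, and the invariance removes the linear part of $v$. So let $1<\lambda\le\lambda_n(\alpha)<n$, and suppose that $u$ is not radial.

Below, $j$ runs over the indices with $j+2\in n\mathbb N$, for which $a_j>0$. Given $l\ge n-2$, let $N$ be the largest multiple of $n$ with $N\le l+2$. Then
\[
\frac1{b_l}\sum_{j\le l}\frac1{a_j}=\frac1{b_l}\sum_{i=1}^{N/n}\frac{in(in-1)}{in-\lambda}\le\frac{N(N-1)}{(n-\lambda)b_l}\le\frac1{(n-\lambda)(n+1)},
\]
and the last inequality is strict for $l>n-2$. By the Cauchy--Schwarz inequality,
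\[
\|(\Gamma h)_l\|^2\le\Big(\sum_{j\le l}\frac1{a_j}\Big)\sum_{j\le l}a_j|h_j|^2\|\Gamma_{l-j}\|^2.
\]
Since $\Gamma$ is not constant, the equation $H(h,h)=0$ gives
\[
\sum_ja_j|h_j|^2=2\mu\sum_l\frac{\|(\Gamma h)_l\|^2}{b_l}<\frac{2\mu s}{(n-\lambda)(n+1)}\sum_ja_j|h_j|^2.
\]
This means $\lambda>\lambda_n(\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
The right-hand side of the inequality is $F_{\lambda,\alpha}(w_\alpha)$; see \cite[Lemma 3.1]{CS26}. On functions with zero boundary mean, the second variation at $w_\alpha$ is $\mathcal Q/2\pi$, and \eqref{eq:Q} holds for every $\lambda$. If $\lambda>\lambda_n(\alpha)$, then $d_n(\alpha)<0$. So $w_\alpha$ is not a minimizer, and the inequality fails.

Let $\lambda\le\lambda_n(\alpha)<n$. Write
\[
\mathcal D:=\frac1{4\pi}\int_{\B}|\nabla u|^2,\qquad J:=\log\fint e^u-\fint u\ge0,\qquad I:=\frac{(\fint e^u)^2}{\int_{\B}e^{2u}\dd A},
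\]
so that $F_{\lambda,\alpha}=\mathcal D-\lambda J+\frac\alpha2\log I$. An $n$-invariant function has the form $\tilde u(z^n)$. The Lebedev--Milin inequality $J\le\mathcal D$ (see \cite{OPS88}), applied to $\tilde u$, gives $nJ\le\mathcal D$ for $u$. As in \cite[Section 3]{CS26}, the divergence theorem for $e^ux$ gives $I\le(1+\sqrt{\mathcal D})^2$. Hence
\[
F_{\lambda,\alpha}(u)\ge\Big(1-\frac{\max\{\lambda,0\}}n\Big)\mathcal D+\alpha\log(1+\sqrt{\mathcal D}).
\]
The functional is therefore coercive, modulo constants, on $n$-invariant functions. The integrals $\int_{\B}e^{2u}$ and $\int_{\dB}e^u$ are weakly continuous on $H^1(\B)$ \cite[Lemma 3.4]{CS26}, so a minimizer exists. Every minimizer is a critical point on all of $H^1(\B)$, because the functional is rotation invariant. It is thus a smooth solution of \eqref{eq:main} with total curvature $\alpha$. By Lemma~\ref{lem:sym}, it equals $w_\alpha+c$.
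\end{proof}

\begin{thebibliography}{DHP26}

\bibitem[Bol41]{Bol41} G. Bol, \emph{Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen}, Jber. Deutsch. Math.-Verein. \textbf{51} (1941), 219--257.

\bibitem[Bur87]{Bur87} J. Burbea, \emph{Sharp inequalities for holomorphic functions}, Illinois J. Math. \textbf{31} (1987), 248--264.

\bibitem[Car21]{Car21} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. \textbf{9} (1921), 154--160.

\bibitem[CS26]{CS26} X. Cai and A. Shouman, \emph{Classification of solutions to the Liouville equation with a nonlinear Neumann boundary condition and applications to sharp inequalities}, arXiv:2609.18762.

\bibitem[dBR66]{dBR66} L. de Branges and J. Rovnyak, \emph{Square summable power series}, Holt, Rinehart and Winston, 1966.

\bibitem[DHP26]{DHP26} J. Dou, Y. Hu and K. Peng, \emph{Classification of solutions to the Liouville equation with a nonlinear Robin boundary condition on the unit disk}, arXiv:2609.12847.

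\bibitem[FM80]{FM80} S. D. Fisher and C. A. Micchelli, \emph{The $n$-width of sets of analytic functions}, Duke Math. J. \textbf{47} (1980), 789--801.

\bibitem[Gar07]{Gar07} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem[Hur02]{Hur02} A. Hurwitz, \emph{Sur quelques applications g\'eom\'etriques des s\'eries de Fourier}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1902), 357--408.

\bibitem[HW06]{HW06} F. Hang and X. Wang, \emph{A new approach to some nonlinear geometric equations in dimension two}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 119--135.

\bibitem[LZ95]{LZ95} Y. Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. \textbf{80} (1995), 383--417.

\bibitem[OPS88]{OPS88} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

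\bibitem[Ou00]{Ou00} B. Ou, \emph{A uniqueness theorem for harmonic functions on the upper-half plane}, Conform. Geom. Dyn. \textbf{4} (2000), 120--125.

\bibitem[Rab71]{Rab71} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\bibitem[Wan17]{Wan17} X. Wang, \emph{Uniqueness results on surfaces with boundary}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 87.

\bibitem[Wid88]{Wid88} H. Widom, \emph{On an inequality of Osgood, Phillips and Sarnak}, Proc. Amer. Math. Soc. \textbf{102} (1988), 773--774.

\bibitem[Zha03]{Zha03} L. Zhang, \emph{Classification of conformal metrics on $\mathbb R^2_+$ with constant Gauss curvature and geodesic curvature on the boundary under various integral finiteness assumptions}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 405--430.

\end{thebibliography}

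\end{document}
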